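\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ball}{Ball}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Bi-Lipschitz decomposition by random selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schul showed that a coarse Lipschitz map from the $k$-dimensional unit cube into any metric space is coarsely bi-Lipschitz on each of a bounded number of sets, and that these sets cover the cube apart from a set whose image has small $k$-dimensional Hausdorff content. We give a short, self-contained proof. A telescoping sum takes the place of the Carleson estimate for $\beta$ numbers, and a random choice of one color at each scale takes the place of Jones' coding argument.
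\end{abstract}

\section{Introduction}

This note gives a short proof of the following result, which is Theorem 1.1 of \cite{S09} with explicit values for the constants $c_1$ and $c_2$.

\begin{theorem}[Schul]\label{t:main}
For $k\geq1$ and $0<\alpha<1$ there is an integer $M=M(\alpha,k)$ with the following property. Suppose that $\epsilon\geq0$, that $\M$ is a metric space, and that $f:[0,1]^k\to\M$ satisfies
\[
\dist(f(x),f(y))\leq|x-y|+\epsilon\qquad\text{for all }x,y.
\]
Then one can find $F_1,\dots,F_M\subset[0,1]^k$ such that
\begin{equation}\label{e:bilip}
\alpha|x-y|-c_2\epsilon\leq\dist(f(x),f(y))\leq|x-y|+\epsilon
\end{equation}
whenever $x$ and $y$ belong to the same $F_i$, and
\begin{equation}\label{e:content}
h^k\big(f([0,1]^k\setminus(F_1\cup\dots\cup F_M))\big)\leq c_1\alpha .
\end{equation}
Here $h^k$ is $k$-dimensional Hausdorff content, $c_1=4(31\sqrt k)^k$ and $c_2=9$.
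\end{theorem}

The case $\epsilon=0$ has the following consequence, with which Schul settled Problem 11.13 of \cite{DS} and Question 9 of \cite{HS}.

\begin{cor}[Schul]\label{c:bp}
An Ahlfors $k$-regular metric space with big pieces of Lipschitz images of $\R^k$ has big pieces of bi-Lipschitz images of $\R^k$.
\end{cor}

For Euclidean targets, the corollary goes back to David \cite{D88}, and the theorem with $\epsilon=0$ to Jones \cite{J}. Kirchheim \cite{K} proved a qualitative version for metric targets. Schul's argument follows the plan of Jones. It attaches to each cube a $\beta$ number, obtained by integrating the excess in the triangle inequality over triples of points on a line and then over all lines. These numbers satisfy a Carleson estimate, which is reduced to a one-dimensional estimate from \cite{S07} by means of shifted dyadic grids. A covering argument removes the segments with small image. The pieces then come from Jones' coding argument, an induction down the tree of dyadic cubes, for which \cite{S09} refers to \cite[pp.~81--82]{D91}. The later work on metric targets in \cite{AS12,AS14,DSc} builds on the same Carleson estimate.

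We keep this plan, but need neither the $\beta$ numbers nor the coding. The reason is that the pieces can be chosen at random. Color the cube periodically at each scale, pick one color per scale, and keep a point if it has the chosen color at each of its bad scales. A point with few bad scales is kept with probability bounded below, and two kept points cannot both be bad at the scale of their distance. This works when the bad sets are arbitrary Borel sets rather than unions of cubes. We may therefore test each point against finitely many segments issuing from it, and the total measure of the bad sets is bounded by a telescoping sum. One covering argument then accounts for everything that is discarded, for all $\epsilon\geq0$ at once. Apart from elementary measure theory, the only outside result used is the $5r$-covering lemma.

The ingredients have precedents. The triangle excess, and the covering argument for tubes around segments with small image, are taken from \cite{S09}. Telescoping the lengths of inscribed polygons is the basis of the coarse differentiation of Eskin, Fisher and Whyte \cite{EFW} (see also \cite[Section 3]{LR}), and is also one step in Schul's one-dimensional estimate. The random selection adapts the standard probabilistic proof of a lemma of Hansel \cite{Ha} and Katona--Szemer\'edi \cite{KS} on covering a graph by bipartite graphs. I have not seen it used in place of Jones' coding. A deterministic way of removing bad scales one at a time, for Lipschitz graphs, appears in \cite{MO}.

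We recall the terms in the corollary. The space $\M$ is \emph{Ahlfors $k$-regular} if $\cH^k(\ball(x,r))$ is comparable to $r^k$, uniformly over $x\in\M$ and $0<r<\diam\M$. It has \emph{big pieces of Lipschitz images} of $\R^k$ if there are $\Lambda,\theta>0$ such that every such ball admits a set $A\subset\ball_{\R^k}(0,r)$ and a $\Lambda$-Lipschitz map $g:A\to\M$ with $\cH^k(g(A)\cap\ball(x,r))\geq\theta r^k$. For \emph{big pieces of bi-Lipschitz images}, $g$ must be $\Lambda$-bi-Lipschitz.

\begin{proof}[Proof of Corollary \ref{c:bp}, as in \cite{S09}]
Embed $\M$ isometrically in $\ell^\infty(\M)$, and extend $g$ coordinatewise to a $\Lambda$-Lipschitz map on $[-r,r]^k$. After rescaling, Theorem \ref{t:main} gives $M$ sets on which $g$ has lower Lipschitz bound $\alpha\Lambda$, and a remainder whose image has content at most $c_1\alpha(2\Lambda r)^k$. By regularity, $\cH^k\leq Ch^k$ on subsets of $\M$. Choose $\alpha$ with $Cc_1\alpha(2\Lambda)^k\leq\theta/2$. Then one of the $M$ sets, intersected with $A$, has an image that meets $\ball(x,r)$ in measure at least $\theta r^k/(2M)$.
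\end{proof}

\section{Proof of Theorem \ref{t:main}}

\subsection{Definitions}

The content $h^k(E)$ is the infimum of $\sum_m(\diam U_m)^k$ over countable covers $\{U_m\}$ of $E$. Put $Q=[0,1]^k$. We write $\vol$ for Lebesgue measure, $[x,y]$ for the segment from $x$ to $y$, and $B(x,r)=\{y\in Q:|x-y|<r\}$. For $x\in Q$ and $0<r\leq\sqrt k$, the closure of $B(x,r)$ contains the cube $x+(r/\sqrt k)(Q-x)$, so
\begin{equation}\label{e:ball}
\vol B(x,r)\geq(r/\sqrt k)^k .
\end{equation}

Given a $1$-Lipschitz map $p$ from $Q$ to a metric space, set
\[
\rho(x,y)=\dist(p(x),p(y)),\qquad \del(x,z,y)=\rho(x,z)+\rho(z,y)-\rho(x,y).
\]
The \emph{excess} $\del$ is symmetric in $x$ and $y$. Moving one of its three arguments a distance $t$ changes it by at most $2t$.

Fix $n=\lceil7\sqrt k/\alpha\rceil$. Two distinct points $x,y\in Q$ are \emph{at scale $j$}, where $j\geq0$ is an integer, if
\[
n^{-j}\leq\|x-y\|_\infty<n^{1-j}.
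\]
Every pair of distinct points is at exactly one scale.

\subsection{The proof}

Write $d(x,y)=\dist(f(x),f(y))$. We first replace $f$ by a $1$-Lipschitz map $p:Q\to\ell^\infty(Q)$, using McShane's formula
\[
p(x)(u)=\inf_{y\in Q}\big(d(u,y)+|y-x|\big),\qquad u\in Q.
\]
Each coordinate is an infimum of $1$-Lipschitz functions of $x$. The choice $y=x$ and the bound $|y-x|\geq d(y,x)-\epsilon$ show that $d(u,x)-\epsilon\leq p(x)(u)\leq d(u,x)$. Since $\sup_u|d(u,x)-d(u,y)|=d(x,y)$, it follows that
\begin{equation}\label{e:close}
|\rho(x,y)-d(x,y)|\leq\epsilon\qquad\text{for all }x,y\in Q.
\end{equation}
From now on $\rho$ and $\del$ refer to this map $p$. Call a pair $x,y\in Q$ \emph{straight} if
\[
\del(x,z,y)\leq\alpha|x-y|\qquad\text{for all }z\in[x,y].
\]
This is a symmetric and closed condition, and it holds when $x=y$.

\begin{lemma}\label{l:bad}
There are Borel sets $A_0,A_1,\ldots\subset Q$ with $\sum_j\vol A_j\leq K$, where $K=K(\alpha,k)$, such that every pair $x,y$ at scale $j$ with $x\notin A_j$ is straight.
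\end{lemma}

Lemma \ref{l:bad} is proved in Section \ref{s:excess}. We use it to choose the pieces.

\begin{lemma}\label{l:random}
There are closed sets $E_1,\dots,E_M\subset Q$, where $M=M(\alpha,k)$, such that any two points of the same $E_i$ form a straight pair, and the set $W=Q\setminus\bigcup_iE_i$ has $\vol W\leq\alpha$.
\end{lemma}

\begin{proof}
Define the \emph{color} of $x=(x_1,\dots,x_k)$ at scale $j$ to be
\[
\gamma_j(x)=\big(\lfloor n^jx_1\rfloor,\dots,\lfloor n^jx_k\rfloor\big)\bmod(n+1).
\]
There are $L=(n+1)^k$ colors. If $x,y$ are at scale $j$, then $1\leq|n^jx_l-n^jy_l|<n$ for some $l$. The corresponding integer parts differ by at least $1$ and at most $n$, so $\gamma_j(x)\neq\gamma_j(y)$.

Choose colors $\omega_0,\omega_1,\dots$ independently and uniformly at random, and let
\[
E=\{x\in Q:\ \gamma_j(x)=\omega_j\text{ for every }j\text{ such that }x\in A_j\}.
\]
If $x,y\in E$ are at scale $j$, they cannot both have color $\omega_j$, so one of them lies outside $A_j$. Thus every pair in $E$ is straight, and so is every pair in $\overline E$.

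Let $N(x)$ be the number of $j$ with $x\in A_j$, so that $\int_QN\leq K$. A given point $x$ belongs to $E$ with probability $L^{-N(x)}$. Let $E_1,\dots,E_M$ be the closures of $M$ independent copies of $E$, and put $T=2K/\alpha$. By the Fubini theorem and the Chebyshev inequality, the expected volume of $W$ is at most
\[
\int_Q\big(1-L^{-N(x)}\big)^M\,dx\leq\vol\{N>T\}+(1-L^{-T})^M\leq\frac\alpha2+e^{-ML^{-T}}.
\]
For $M=\lceil L^T\log(2/\alpha)\rceil$ this is at most $\alpha$, so some outcome has $\vol W\leq\alpha$.
\end{proof}

Next we define the set to be discarded. Consider the measure
\[
\mu(A)=\alpha\vol A+\vol(A\cap W)
\]
on $Q$, which has total mass at most $2\alpha$. Put $U(x,r)=\{y\in Q:\rho(x,y)<r\}$, and let $Z$ be the set of $x\in Q$ such that
\begin{equation}\label{e:heavy}
\mu(U(x,3r))\geq\tfrac12(r/\sqrt k)^k\qquad\text{for some }r\in(\epsilon,\sqrt k\,].
\end{equation}

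\begin{lemma}\label{l:cover}
$h^k(f(Z))\leq c_1\alpha$.
\end{lemma}

\begin{proof}
The $5r$-covering lemma \cite[Theorem 1.2]{He} states that a family of balls of bounded radii in a metric space has a disjoint subfamily whose fivefold dilates cover the union of the family. Apply it to the balls $\ball(p(x),3r)$ with $x,r$ as in \eqref{e:heavy}, and take preimages under $p$. This gives disjoint sets $U(x_m,3r_m)$ satisfying \eqref{e:heavy} such that the sets $U(x_m,15r_m)$ cover $Z$. There are countably many of them, since each has positive $\mu$-measure. By \eqref{e:close}, $\diam f(U(x_m,15r_m))\leq30r_m+\epsilon\leq31r_m$. Hence
\[
h^k(f(Z))\leq\sum_m(31r_m)^k\leq2(31\sqrt k)^k\sum_m\mu(U(x_m,3r_m))\leq4(31\sqrt k)^k\alpha.\qedhere
\]
\end{proof}

The sets in the theorem are
\[
F_i=\{x\in Q\setminus Z:\ \dist(x,E_i)\leq\epsilon\},\qquad1\leq i\leq M.
\]

To prove \eqref{e:content}, it suffices by Lemma \ref{l:cover} to show that they cover $Q\setminus Z$. Let $x\in Q$ and $r=\dist(x,\bigcup_iE_i)$. The union is nonempty because $\vol W<1$, so $r\leq\sqrt k$. If $r>\epsilon$, then $B(x,r)\subset W\cap U(x,3r)$, and \eqref{e:ball} shows that $x\in Z$. So every $x\notin Z$ has $r\leq\epsilon$ and lies in some $F_i$.

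It remains to prove the lower bound in \eqref{e:bilip}. Let $x,y\in F_i$, put $r=\alpha|x-y|$, and suppose that $d(x,y)<r-9\epsilon$. In particular $\epsilon<r\leq\sqrt k$. Choose $x',y'\in E_i$ within $\epsilon$ of $x,y$ respectively. Each $z\in[x,y]$ is within $\epsilon$ of some $z'\in[x',y']$. Since the pair $x',y'$ is straight,
\[
\del(x,z,y)\leq\del(x',z',y')+6\epsilon\leq\alpha|x'-y'|+6\epsilon\leq r+8\epsilon .
\]
Together with \eqref{e:close}, this gives
\[
\rho(x,z)\leq\rho(x,y)+\del(x,z,y)\leq d(x,y)+r+9\epsilon<2r .
\]
Thus $B(z,r)\subset U(x,3r)$ for every $z\in[x,y]$. The segment has length $r/\alpha$, so it contains at least $1/(2\alpha)$ points spaced $2r$ apart. The balls $B(z,r)$ about these points are disjoint, and \eqref{e:ball} yields
\[
\mu(U(x,3r))\geq\alpha\cdot\frac1{2\alpha}\,(r/\sqrt k)^k .
\]
So $x\in Z$, contrary to $x\in F_i$. Theorem \ref{t:main} now follows once Lemma \ref{l:bad} is established.

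\section{Excess estimates}\label{s:excess}

For $w\in\R^k$, let $Q_w=\{x\in Q:x+w\in Q\}$. For $x\in Q_w$, divide $[x,x+w]$ into $n$ equal parts and set
\[
D(x,w)=\sum_{i=0}^{n-1}\rho\Big(x+\frac inw,\ x+\frac{i+1}nw\Big)-\rho(x,x+w)\ \geq0 .
\]
For $x\in Q\setminus Q_w$, set $D(x,w)=0$.

\begin{lemma}\label{l:telescope}
For every $v\in\R^k$,
\[
\sum_{j\geq0}n^j\int_QD(x,n^{-j}v)\,dx\leq|v| .
\]
\end{lemma}

\begin{proof}
Let $I(w)=\int_{Q_w}\rho(x,x+w)\,dx$, so that $0\leq I(w)\leq|w|$. As $Q$ is convex, $Q_w+\frac inw\subset Q_{w/n}$ for $0\leq i<n$. Each of the $n$ summands in $D$ therefore has integral over $Q_w$ at most $I(w/n)$, and
\[
\int_QD(x,w)\,dx\leq nI(w/n)-I(w).
\]
Take $w=n^{-j}v$, multiply by $n^j$, and sum over $0\leq j<J$. The right side telescopes to $n^JI(n^{-J}v)-I(v)\leq|v|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:bad}]
Let $V$ be the finite set $\{v\in n^{-1}\Z^k:\|v\|_\infty<n\}$, and define
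\[
A_j=\{x\in Q:\ D(x,n^{-j}v)>n^{-j-1}\text{ for some }v\in V\}.
\]
By the Chebyshev inequality and Lemma \ref{l:telescope},
\[
\sum_{j\geq0}\vol A_j\leq\sum_{v\in V}\sum_{j\geq0}n^{j+1}\int_QD(x,n^{-j}v)\,dx\leq n\sum_{v\in V}|v|=:K .
\]

Let $x,y$ be at scale $j$ with $x\notin A_j$, and put $\eta=\sqrt k\,|x-y|/n$. Note that $\sqrt k\,n^{-j-1}\leq\eta$. Round each coordinate of $y-x$ toward zero to a multiple of $n^{-j-1}$. The resulting vector $w$ satisfies
\[
w\in n^{-j}V,\qquad x+w\in Q,\qquad|w|\leq|x-y|,\qquad|x+w-y|\leq\eta .
\]
Given $z=x+t(y-x)\in[x,y]$, let $z'=x+\frac{\lfloor nt\rfloor}nw$. Then $|z-z'|\leq\eta+|w|/n\leq2\eta$. Since $z'$ is one of the division points of $[x,x+w]$, the triangle inequality gives
\[
\del(x,z',x+w)\leq D(x,w)\leq n^{-j-1}\leq\eta .
\]
Moving $z'$ to $z$ and $x+w$ to $y$, we conclude that
\[
\del(x,z,y)\leq\eta+2(2\eta+\eta)=7\eta\leq\alpha|x-y|.\qedhere
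\]
\end{proof}

\begin{thebibliography}{EFW07}

\bibitem[AS12]{AS12}
J.~Azzam and R.~Schul, \emph{Hard Sard: quantitative implicit function and extension theorems for Lipschitz maps}, Geom. Funct. Anal. 22 (2012), 1062--1123.

\bibitem[AS14]{AS14}
J.~Azzam and R.~Schul, \emph{A quantitative metric differentiation theorem}, Proc. Amer. Math. Soc. 142 (2014), 1351--1357.

\bibitem[Dav88]{D88}
G.~David, \emph{Morceaux de graphes lipschitziens et int\'egrales singuli\`eres sur une surface}, Rev. Mat. Iberoamericana 4 (1988), 73--114.

\bibitem[Dav91]{D91}
G.~David, \emph{Wavelets and singular integrals on curves and surfaces}, Lecture Notes in Math. 1465, Springer, 1991.

\bibitem[DS97]{DS}
G.~David and S.~Semmes, \emph{Fractured fractals and broken dreams}, Oxford University Press, 1997.

\bibitem[DSc20]{DSc}
G.~C.~David and R.~Schul, \emph{Quantitative decompositions of Lipschitz mappings into metric spaces}, arXiv:2002.10318.

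\bibitem[EFW07]{EFW}
A.~Eskin, D.~Fisher and K.~Whyte, \emph{Quasi-isometries and rigidity of solvable groups}, Pure Appl. Math. Q. 3 (2007), 927--947.

\bibitem[Han64]{Ha}
G.~Hansel, \emph{Nombre minimal de contacts de fermeture n\'ecessaires pour r\'ealiser une fonction bool\'eenne sym\'etrique de $n$ variables}, C. R. Acad. Sci. Paris 258 (1964), 6037--6040.

\bibitem[Hei01]{He}
J.~Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem[HS97]{HS}
J.~Heinonen and S.~Semmes, \emph{Thirty-three yes or no questions about mappings, measures, and metrics}, Conform. Geom. Dyn. 1 (1997), 1--12.

\bibitem[Jon88]{J}
P.~W.~Jones, \emph{Lipschitz and bi-Lipschitz functions}, Rev. Mat. Iberoamericana 4 (1988), 115--121.

\bibitem[KS67]{KS}
G.~Katona and E.~Szemer\'edi, \emph{On a problem of graph theory}, Studia Sci. Math. Hungar. 2 (1967), 23--28.

\bibitem[Kir94]{K}
B.~Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994), 113--123.

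\bibitem[LR08]{LR}
J.~R.~Lee and P.~Raghavendra, \emph{Coarse differentiation and multi-flows in planar graphs}, arXiv:0804.1573.

\bibitem[MO14]{MO}
H.~Martikainen and T.~Orponen, \emph{Characterising the big pieces of Lipschitz graphs property using projections}, arXiv:1411.7356.

\bibitem[Sch07]{S07}
R.~Schul, \emph{Ahlfors-regular curves in metric spaces}, Ann. Acad. Sci. Fenn. Math. 32 (2007), 437--460.

\bibitem[Sch09]{S09}
R.~Schul, \emph{Bi-Lipschitz decomposition of Lipschitz functions into a metric space}, Rev. Mat. Iberoam. 25 (2009), 521--531; arXiv:math/0702630.

\end{thebibliography}

\end{document}
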